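\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\HI}{H^{\rm I}_{\kappa}}
\newcommand{\HII}{H^{\rm II}}
\newcommand{\HIII}{H^{\rm III}}

\title{Nonseparable superintegrable extensions of the Tremblay-Turbiner-Winternitz and Calogero quantum Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
To our knowledge, every superintegrable quantum Hamiltonian on a plane whose integrals are known to act on a complete set of bound states separates in some coordinate system. Here we show that separability is not necessary. Adding bounded rational terms to the Tremblay-Turbiner-Winternitz Hamiltonians with $k=1$ and $k=3$, we obtain a one-parameter family and an isolated system that are superintegrable and exactly solvable, have a purely discrete spectrum, and admit no nontrivial integral of order one or two. A third such system exists in three dimensions. We then prove that these are the only new systems of their kind, in any dimension and for any finite reflection group: every nonsingular rational extension of a Calogero oscillator obtained by a Darboux transformation is an orthogonal sum of one-dimensional operators, unextended Calogero oscillators and copies of these three.
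\end{abstract}

\section{Introduction}

The Tremblay-Turbiner-Winternitz (TTW) Hamiltonians \cite{ttw} read, with the frequency scaled to one,
\begin{equation}
 H_k=-\Delta+r^2+\frac{k^2}{r^2}\left(\alpha\sec^2k\varphi+\beta\csc^2k\varphi\right). \label{ttw}
\end{equation}
They include the Smorodinsky-Winternitz system ($k=1$) and the three-body Calogero-Marchioro-Wolfes (CMW) model ($k=3$). Their superintegrability was established for odd $k$ by Quesne \cite{quesne}, through exchange operators of the dihedral group $D_{2k}$, and for rational $k$ by Kalnins, Kress and Miller \cite{kkm}.

Many planar systems with higher-order integrals have been found since then. Some are rational extensions related to exceptional orthogonal polynomials \cite{gkm,quesne08,ptv,mq}, and others involve Painlev\'e transcendents \cite{gravel,ewy,mw,mp}; see also the reviews \cite{mpw,tlw}. All of these have a second-order integral, so that they reduce to one-dimensional problems. A nonseparable superintegrable potential was given by Post and Winternitz \cite{pw}, but it is unbounded from below and does not confine. This leaves a basic question. Can a superintegrable system on a plane have a discrete spectrum, with degeneracies explained by its integrals, without being separable?

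The purpose of the present paper is to answer this question in the affirmative, and to find all the answers provided by nonsingular rational Darboux transformations of Calogero oscillators. The simplest one is defined on the quadrant $x,y>0$, for any $\kappa>0$ with $\kappa\ne1$, by
\begin{equation}
 \HI=-\Delta+x^2+y^2+\frac{\kappa^2-1}{4x^2}+\frac{\kappa^{-2}-1}{4y^2}
 +\sum_{\pm}\frac{8(2\xi_\pm^2-1)}{(2\xi_\pm^2+1)^2},\qquad
 \xi_\pm=\frac{x\pm\sqrt{\kappa}\,y}{\sqrt{1+\kappa}}. \label{HI}
\end{equation}
It has integrals of orders four and six, and its levels are $4N+\kappa+\kappa^{-1}$, $N=0,1,\ldots$, with multiplicity $\max(1,N)$. For $\kappa=1$ it reduces to a known Cartesian system \cite{gravel}.

Our tools come from the theory of potentials with trivial monodromy. The local conditions are those of Duistermaat and Gr\"unbaum \cite{dg} and of Chalykh, Feigin and Veselov \cite{cfv}. The construction of intertwiners by repeated commutators goes back to Berest \cite{berest}, and was applied to the multidimensional oscillator by Chalykh and Oblomkov \cite{co}. The closest work is that of Berest and Chalykh \cite{bc}, who allow non-integer couplings on the mirrors of a reflection group, and treat oscillator terms and non-central arrangements. Section 3 and lemma~\ref{local} adapt these ideas, with full proofs. What is new, as far as we know, is the existence of nonseparable confining solutions, their spectral solution and their classification.

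\section{Rational extensions of Calogero oscillators}

Let $W$ be a finite reflection group in $\R^n$, and choose a unit normal $\nu$ to each mirror. For $W$-invariant real couplings $g_\nu$, we call
\begin{equation}
 H_0=-\Delta+r^2+\sum_\nu\frac{g_\nu}{(\nu\cdot x)^2}
\end{equation}
a \emph{Calogero oscillator} \cite{op}. Mirrors with $g_\nu\neq0$ are called \emph{walls}. For $W=D_{2k}$, this is $H_k$, with couplings $\alpha$ and $\beta$.

A \emph{rational extension} of $H_0$ is an operator $H=H_0+u=-\Delta+V$, where $u$ is a rational function that is bounded on $\R^n$, is invariant under the reflections in the walls, and has a denominator without real zeros. It is a \emph{Darboux transform} if
\begin{equation}
 HS=S(H_0'+{\rm const}) \label{darboux}
\end{equation}
for some Calogero oscillator $H_0'$ and some differential operator $S\ne0$ with rational coefficients. No restriction is put on the order of $S$.

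For $\sigma>0$, let $\zeta={\rm i}\sqrt\sigma$ and
\[
 U_\sigma(\xi)=\frac{4(\xi^2-\sigma)}{(\xi^2+\sigma)^2}=\frac{2}{(\xi-\zeta)^2}+\frac{2}{(\xi+\zeta)^2}.
\]
Then $\HI=H_1+U_{1/2}(\xi_+)+U_{1/2}(\xi_-)$. The other two Hamiltonians are an extension of the CMW model,
\begin{equation}
 \HII=H_3\big|_{\alpha=2,\ \beta=-2/9}+\sum_{j=1}^3U_{3/2}(\xi_j),\qquad
 \xi_j=r\cos\left(\varphi+\frac{2\pi j}{3}\right),
\end{equation}
and an extension of the $B_3$ oscillator,
\begin{equation}
 \HIII=-\Delta+r^2+\sum_{i=1}^3\frac{3}{4x_i^2}-\sum_{i<j}\sum_\pm\frac{3}{8(x_i\pm x_j)^2}
 +\sum_{\epsilon,\epsilon'=\pm1}U_{1/2}\left(\frac{x_1+\epsilon x_2+\epsilon'x_3}{\sqrt3}\right).
\end{equation}
In each case the configuration space is a chamber $\Omega$ of $W$.

\begin{theorem}\label{exist}
Let $H$ be $\HI$ with $\kappa\ne1$, $\HII$ or $\HIII$.
\begin{enumerate}
\item[(a)] There is a dense subspace $\cQ\subset L^2(\Omega)$, spanned by eigenfunctions of $H$, on which $H$ is essentially self-adjoint with a purely discrete spectrum.
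\item[(b)] $H$ is a Darboux transform, and it is maximally superintegrable: it belongs to a set of $2n-1$ algebraically independent differential operators that commute with $H$ and leave $\cQ$ invariant.
\item[(c)] Every differential operator of order at most two commuting with $H$ is a linear combination of $H$ and $1$. In particular, the variables do not separate in any coordinate system.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{class}
Let $H$ be a rational extension of a Calogero oscillator, in any dimension and with any real couplings. If $H$ is a Darboux transform, then, up to an additive constant, it is a sum of operators acting in mutually orthogonal subspaces. Each of them is one-dimensional, or a Calogero oscillator, or isometric to $\HI$, $\HII$ or $\HIII$.
\end{theorem}

The three Hamiltonians share one property. Their poles, apart from the walls, are complex hyperplanes $\ell=e\cdot x-\gamma=0$, with $e$ a real unit vector and $\gamma=\pm\zeta$. On each of them,
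\begin{equation}
 \partial_e\left(V-2/\ell^2\right)=0. \label{locus}
\end{equation}

To check this, we sort the terms of $V$. Hyperplanes perpendicular to $\ell$ contribute nothing. The term $r^2$ and the hyperplanes $e\cdot x=\gamma'$ parallel to $\ell$, with couplings $g'$, cancel if
\begin{equation}
 \gamma=\sum\frac{g'}{(\gamma-\gamma')^3}. \label{parallel}
\end{equation}
For $\HI$ and $\HIII$, this reads $\gamma=2/(2\gamma)^3$, i.e., $\gamma^4=1/4$. For $\HII$ there is also a parallel wall with coupling $2$, and we get $\gamma^4=9/4$. Both equations hold.

The remaining hyperplanes are \emph{oblique} to $\ell$, i.e., neither parallel nor perpendicular to it. In all three cases, they come in pairs made of a wall $\nu$ and the mirror image $\ell'=\ell-2(e\cdot\nu)(\nu\cdot x)$ of $\ell$ in that wall. Put $|e\cdot\nu|=\cos\theta$. The derivative $\partial_e[g_\nu(\nu\cdot x)^{-2}+2\ell'^{-2}]$ vanishes on $\ell=0$ precisely when
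\begin{equation}
 g_\nu=\tfrac14(\tan^4\theta-1). \label{three}
\end{equation}
The values of $\tan^2\theta$ are $\kappa^{\pm1}$, $3^{\pm1}$ and $2^{\pm1}$ for $\HI$, $\HII$ and $\HIII$, respectively, and (\ref{three}) gives the stated couplings. This proves (\ref{locus}). We note that
\[
 g_\nu=\mu_\nu(\mu_\nu-1),\qquad \mu_\nu=\tfrac12(1+\tan^2\theta)>\tfrac12 .
\]

\section{Intertwining operators and superintegrability}

In this section we prove theorem~\ref{exist}. Write $u=\sum_jU_\sigma(\xi_j)$, $\xi_j=e_j\cdot x$, and put
\[
 \delta=\prod_j(\xi_j^2+\sigma),\qquad \Theta=\prod_\nu|\nu\cdot x|^{\mu_\nu},\qquad
 \psi_0=\Theta\,{\rm e}^{-r^2/2},\qquad E_d=2d+n+2\sum_\nu\mu_\nu .
\]
The polynomial $\delta$ is positive and $W$-invariant. The usual gauge transformation \cite{op} gives
\begin{equation}
 \psi_0^{-1}H\psi_0=E_0+2x\cdot\nabla-\Delta-\sum_\nu\frac{2\mu_\nu}{\nu\cdot x}\,\partial_\nu+u. \label{gauge}
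\end{equation}

\subsection{Eigenfunctions}

Let $\cQ_0=\psi_0\,\C[x]^W$. Let $\cQ$ consist of the functions $\psi=\psi_0P/\delta$, $P\in\C[x]^W$, whose Laurent expansion in the normal variable $\ell$ at each complex pole hyperplane has no term in $\ell^0$. The \emph{degree} of $\psi$ is that of the rational function $\psi/\psi_0$, i.e., $\deg P-\deg\delta$.

The space $\cQ$ is invariant under $H$. Indeed, by (\ref{locus}),
\[
 V=2\ell^{-2}+v_0+O(\ell^2),\qquad \psi=a_{-1}\ell^{-1}+a_1\ell+a_2\ell^2+\cdots,
\]
with coefficients depending on the tangential variables. The operator $-\partial_\ell^2+2\ell^{-2}$ annihilates $\ell^{-1}$ and $\ell^2$. Hence $H\psi$ again has at most a simple pole and no term in $\ell^0$. Moreover, (\ref{gauge}) creates no pole on the walls when it acts on an invariant function. Thus $\delta\,H\psi/\psi_0$ is an invariant polynomial.

Equation (\ref{gauge}) also shows that if $\psi$ has degree $d$, then $(H-E_d)\psi$ has lower degree. Therefore $\cQ$ is a direct sum of finite-dimensional eigenspaces, one for each degree $d$ that occurs, with eigenvalue $E_d$.

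The operator $H$ is symmetric on $\cQ$, because $\Theta^{-1}H\Theta=-\Theta^{-2}\nabla\cdot\Theta^2\nabla+r^2+u$ and $\Theta^2$ vanishes on $\partial\Omega$. Finally, $\cQ$ contains $\delta\cQ_0$. This subspace is dense in $L^2(\Omega)$, since polynomials are dense for the weight $\delta^2\psi_0^2$, which has Gaussian decay. So $\cQ$ contains an orthonormal basis of eigenfunctions, which proves (a). The same statements hold for $H_0$ on $\cQ_0$, with the same formula for $E_d$.

\subsection{Integrals of motion}

Let $f=\delta J$, where $J$ is a real homogeneous invariant polynomial, and let $D=\deg f$. Multiplication by $f$ maps $\cQ_0$ into $\cQ$ and $\cQ$ into $\cQ_0$. Both maps raise the degree by $D$, and they are adjoint to each other. It follows that $f$ sends the eigenspace $E_d$ of $H_0$ into the sum of the eigenspaces $E_{d+j}=E_d+2j$ of $H$ with $|j|\le D$.

Put ${\cal A}(T)=HT-TH_0$. The differential operator $\prod_{j=-D}^{D}({\cal A}-2j)f$ then annihilates $\cQ_0$. It must vanish, since invariant polynomials have arbitrary jets at a point of $\Omega$. Hence
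\begin{equation}
 S_f=\prod_{j=-D}^{D-1}({\cal A}-2j)f\qquad\mbox{satisfies}\qquad HS_f=S_f(H_0+2D). \label{Sf}
\end{equation}
By construction, $S_f\cQ_0\subset\cQ$ and $S_f^\dagger\cQ\subset\cQ_0$.

We now give degree one to both $x_i$ and $\partial_i$, and take leading symbols with respect to this degree. The wall terms and $u$ have degree $-2$. So ${\cal A}$ acts on leading symbols as the commutator with $-\Delta+r^2$. This is the derivation that multiplies the boson variables $z=x-\partial$ and $\bar z=x+\partial$ by $2$ and $-2$. Let $\hat f$ be the top homogeneous part of $f$. Substituting $x=(z+\bar z)/2$ in $\hat f$, we see that the symbol of $S_f$ is a nonzero multiple of $\hat f(z)$. In particular $S_f\neq0$, and $H$ is a Darboux transform of $H_0$.

Choose algebraically independent invariants $J_1,\ldots,J_n$ of a common degree, and let $f_i=\delta J_i$. By (\ref{Sf}) and its adjoint, the operators
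\[
 I_{ij}=S_{f_i}S_{f_j}^\dagger
\]
commute with $H$, and they preserve $\cQ$. Their symbols are nonzero multiples of $\hat f_i(z)\hat f_j(\bar z)$. The $2n-1$ symbols with $i=1$ or $j=1$ are algebraically independent, and one of them may be exchanged for the symbol $z\cdot\bar z$ of $H$. Independence of the symbols excludes any relation among ordered monomials in the operators. This proves (b). Symmetric integrals are obtained from $I_{ij}+I_{ji}$ and ${\rm i}(I_{ij}-I_{ji})$.

\subsection{Absence of separation}

Consider an integral of order at most two. Its formal transpose is also an integral, so we may treat its antisymmetric and symmetric parts separately.

The antisymmetric part is a Killing vector field $Z$ with $Z\cdot\nabla V=0$. The leading poles of this identity show that the affine function $Z\cdot e_j$ vanishes on both hyperplanes $\xi_j=\pm\zeta$, hence everywhere. Since the $e_j$ span $\R^n$, we get $Z=0$.

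The symmetric part is $-\partial_aK^{ab}\partial_b+w$. Here $K$ is a Killing tensor, hence polynomial of degree at most two, and ${\rm d}w=K\,{\rm d}V$. The leading poles of ${\rm d}(K\,{\rm d}V)=0$ show that $Ke_j$ is parallel to $e_j$ on $\xi_j=\pm\zeta$. In Cartesian coordinates with $x_1=\xi_j$, this means $K^{1a}=k_a(x_1^2+\sigma)$ for $a>1$, with constants $k_a$. The Killing equations
\[
 \partial_1K^{11}=0,\qquad \partial_aK^{11}+2\partial_1K^{1a}=0
\]
then force $k_a=0$ and $K^{11}={\rm const}$. Thus each $e_j$ is everywhere an eigenvector of $K$, with a constant eigenvalue. No two of the $e_j$ are orthogonal, so these eigenvalues coincide and $K$ is a constant multiple of the identity. This proves (c).

\section{Classification of the extensions}

We prove theorem~\ref{class} by first locating the poles of $u$, then solving the problem on a plane, and finally passing to higher dimensions.

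\subsection{Conditions at the poles}

\begin{lemma}\label{local}
Let $H=-\Delta+V$ and $H'=-\Delta+V'$ have rational potentials, and let $HS=SH'$, where $S\neq0$ has rational coefficients. Let $\Sigma$ be an irreducible hypersurface along which $V$ has a pole and $V'$ does not. Then $\Sigma$ is a non-isotropic hyperplane. In the normal variable $\rho$,
\begin{equation}
 V=\frac{m(m+1)}{\rho^2}+\sum_{j\ge0}v_j\rho^j,\qquad v_1=v_3=\cdots=v_{2m-1}=0, \label{mono}
\end{equation}
for some integer $m\ge1$.
\end{lemma}

Results of this type for $V'=0$ are found in \cite{bv,cfv}.

\begin{proof}
We work near a generic point of $\Sigma$ and use the following remark twice. Let $(\rho,s)$ be local coordinates. A differential operator $T\ne0$ with meromorphic coefficients cannot annihilate a family of series with leading terms $\rho^\lambda\phi(s)$, where $\phi$ is arbitrary and $\lambda$ takes infinitely many values. Indeed, the part of $T$ of lowest degree in $\rho$ is $\rho^dq(\rho\partial_\rho)$, where $q$ is a nonzero polynomial whose coefficients are operators in $s$. The operator $q(\lambda)$ vanishes for only finitely many $\lambda$.

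\emph{The pole is double.} Solve $H'\psi=E\psi$ with Cauchy data $(\phi,0)$ on a non-isotropic hyperplane $\rho=0$ through our point. The coefficient of $E^j$ in $\psi$ begins with a nonzero multiple of $\rho^{2j}\phi$. By the remark, $S\psi\ne0$ for some $\phi$ and $E$, so $H$ has a nonzero meromorphic eigenfunction. Let it have order $\lambda$ along $\Sigma=\{F=0\}$. Then $V$ has at most a double pole, with leading term $\lambda(\lambda-1)(\nabla F)^2/F^2$.

Let $S_N(x,p)$ and $S_{N-1}(x,p)$ be the terms of the two highest orders in $S$, with $\partial$ replaced by $p$. The relation $HS=SH'$ gives
\[
 p\cdot\nabla S_N=0,\qquad (V-V')S_N=2p\cdot\nabla S_{N-1}+\Delta S_N .
\]
By the first equation, $S_N$ has neither a zero nor a pole along $\Sigma$. By the second, the restriction of $V$ to a generic line $x+tp$ has no residue on $\Sigma$. So the pole is not simple. Hence $\Sigma$ is non-isotropic and $\lambda(\lambda-1)=m(m+1)$ with an integer $m\geq1$.

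\emph{There are no logarithms.} Now let $\rho$ be the distance to $\Sigma$, and conjugate all operators by the square root of the volume density. Then
\[
 H=-\partial_\rho^2+m(m+1)\rho^{-2}+\sum_{j\ge-1}\rho^jD_j,
\]
where the $D_j$ are differential operators on $\Sigma$. The second-order part of $D_1$ is a nonzero multiple of the second fundamental form. For $\psi=\sum_i\phi_i\rho^{i-m}$, the equation $H\psi=E\psi$ becomes
\begin{equation}
 i(2m+1-i)\phi_i=E\phi_{i-2}-\sum_jD_j\phi_{i-2-j}. \label{rec}
\end{equation}
At $i=2m+1$, the right-hand side is $B\phi_0$, where $B$ is an operator on $\Sigma$ depending polynomially on $E$. For every $\phi$, there are formal solutions
\[
 \chi_\phi=\rho^{m+1}(\phi+\cdots),\qquad \rho^{-m}(\phi+\cdots)+c\,\chi_{B\phi}\log\rho,
\]
with a constant $c\neq0$.

The transpose $T$ of $S$ maps them to formal solutions for $H'$. These contain no logarithm, because $V'$ is regular. Hence $T\chi_{B\phi}=0$. The coefficients of the series $T\chi_\phi$ have the form $T_i\phi$, with operators $T_i$ polynomial in $E$, and so $T_iB=0$. The coefficient of $E^j$ in $\chi_\phi$ begins with a nonzero multiple of $\rho^{m+1+2j}\phi$. By the remark, some $T_i$ is nonzero. As differential operators have no zero divisors, $B=0$.

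\emph{The odd terms vanish.} We argue as in \cite{dg}. Suppose that $D_{2l-1}$ is the first nonzero $D_j$ of odd index, and that $0\le l\le m$. The factors $i(2m+1-i)$ are positive for $0<i\le2m$. By induction, the highest term in $E$ of $\phi_{2i}$ is a positive multiple of $E^i\phi_0$ for $i\le m$. That of $\phi_{2i+1}$ is a negative multiple of $E^{i-l}D_{2l-1}\phi_0$ for $l\le i<m$, while $\phi_{2i+1}=0$ for $i<l$. The highest term of $B$ is then a negative multiple of $E^{m-l}D_{2l-1}$, which contradicts $B=0$.

So $D_{-1}=D_1=\cdots=D_{2m-1}=0$. The vanishing of $D_1$ makes $\Sigma$ a hyperplane, and (\ref{mono}) follows.
\end{proof}

Let $H$ be as in theorem~\ref{class}. A complex hyperplane without real points has a real normal. The lemma and the boundedness of $u$ therefore give
\begin{equation}
 u={\rm const}+\sum_j\frac{m_j(m_j+1)}{(e_j\cdot x-\gamma_j)^2},\qquad e_j\in\R^n,\quad |e_j|=1,\quad \gamma_j\notin\R .
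\end{equation}
We call these hyperplanes \emph{poles}, as distinct from the walls.

Fix a pole $\ell$ of multiplicity $m$. In the conditions (\ref{mono}), terms that are singular along different subspaces of $\ell$ must cancel separately. For each codimension-two intersection on $\ell$, we obtain
\begin{equation}
 \sum g\,t^{2j-1}(1+t^2)=0,\qquad j=1,\ldots,m. \label{vertex}
\end{equation}
The sum runs over the other walls and poles through that intersection, $g$ is their coupling, and $t$ is the cotangent of their oriented angle with $\ell$.

The remaining terms come from $r^2$ and the hyperplanes parallel to $\ell$. They say that the one-dimensional potential formed by these terms satisfies (\ref{mono}) at $\ell$. In particular (\ref{parallel}) holds.

This one-dimensional potential is even. If there is a parallel wall, this follows from the reflection symmetry. If there is none, we use Oblomkov's theorem \cite{oblomkov}: a potential $\xi^2+O(\xi^{-2})$ that is rational and satisfies (\ref{mono}) at all its poles equals $\xi^2-2(\log w)''$, where $w$ is a Wronskian of Hermite polynomials. Such a Wronskian has a definite parity.

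Consequently, the walls and poles with normals in any given plane form an arrangement of lines that satisfies (\ref{parallel}) and (\ref{vertex}), and is invariant under $x\to-x$ and under the reflections in its walls.

\subsection{The planar problem}

\begin{lemma}\label{plane}
If such an arrangement of lines contains a pole that is oblique to another line, then it coincides, together with its couplings, with that of $\HI$ ($\kappa\ne1$) or of $\HII$.
\end{lemma}

\begin{proof}
The arrangement contains two oblique directions, so every pole has an oblique crossing. We first pass to a real picture by applying a generic $\R$-linear map $\C\to\R$ to all the offsets $\gamma_j$. Since the normals are real, this preserves directions, symmetries, incidences and non-incidences, and hence (\ref{vertex}). The poles still avoid the origin.

The function $F(\theta)=\cot\theta\,(1+\cot^2\theta)$ is odd, $\pi$-periodic and strictly decreasing on $(0,\pi)$. It satisfies
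\begin{equation}
 8F(2\theta)=(1-\tan^4\theta)F(\theta). \label{dupl}
\end{equation}

\emph{Step 1: the farthest crossing on a pole.} Take coordinates in which a given pole $\ell$ is $y=\gamma>0$. Let $M$ be the largest value of $|x|$ at an oblique crossing on $\ell$. We may assume it is attained at $v=(M,\gamma)$.

An oblique line through $v$ has the equation $x=M+t(y-\gamma)$, $t\neq0$. Its image under the central symmetry meets $\ell$ at $x=2t\gamma-M$. Hence
\[
 0<t\le M/\gamma ,
\]
with equality only for the line $R$ joining $v$ to the origin. Poles have positive couplings. So (\ref{vertex}) with $j=1$ requires that $R$ be a wall with negative coupling $g_R$, and that an oblique pole pass through $v$.

If $m\ge2$, the equations with $j=1,2$ give $\sum g\,t(1+t^2)(M^2/\gamma^2-t^2)=0$. The term of $R$ vanishes and those of the oblique poles are positive, which is impossible. Thus \emph{every pole has multiplicity one}.

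Let $\theta$ be the acute angle between $\ell$ and $R$. The other lines through $v$ make angles $\chi\in(\theta,\pi/2]$ with $\ell$. Their mirror images in $R$ make angles $2\theta-\chi\in(-\pi/2,\theta)$, which must be zero. So only three lines pass through $v$, namely $\ell$, $R$ and the mirror image $\ell^*$ of $\ell$. By (\ref{dupl}), $g_R=(\tan^4\theta-1)/4$, and therefore $\theta<\pi/4$.

\emph{Step 2: there are at most three directions of poles.} Let a pole make an acute angle $\chi$ with $\ell$, and let it cut the axis $y=0$ at $x_0\ne0$. Either this pole or its central image meets $\ell$ at $|x|=|x_0|+\gamma\cot\chi$. This is at most $M=\gamma\cot\theta$, so $\chi>\theta$. The same holds with $\ell^*$ in place of $\ell$. Hence the angle between any pole and $R$ is either equal to $\theta$ or larger than $2\theta$.

Consider now any point of $R$ where an oblique pole crosses it. The poles through that point make angles $\pm\theta_1,\pm\theta_2,\ldots$ with $R$, where $0<\theta_1<\theta_2<\cdots<\pi/2$. There may also be a perpendicular pole, in which case we set $\epsilon=1$, and otherwise $\epsilon=0$. By (\ref{dupl}), equation (\ref{vertex}) for the pole at angle $\theta_1$ reads
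\[
 \tfrac14(\tan^4\theta-\tan^4\theta_1)F(\theta_1)
 =2\sum_{j>1}[F(\theta_j-\theta_1)-F(\theta_j+\theta_1)]+2\epsilon F(\tfrac\pi2-\theta_1).
\]
Each term present on the right is positive. So $\theta_1\le\theta$, whence $\theta_1=\theta$, and no further pole passes through the point.

We conclude that every pole makes an angle $\pm\theta$ or $\pi/2$ with $R$, and that a perpendicular pole never meets an oblique one on $R$.

\emph{Step 3: the two cases.} The reflection in a wall at angle $\chi$ from $R$ permutes the directions of the poles. So $2\chi\pm\theta$ are both among these directions. It follows that the only possible walls are $R$ and $R^\perp$, unless $\theta=\pi/6$ and perpendicular poles are present. In that case $\chi$ is a multiple of $\pi/6$.

Suppose there is no perpendicular pole. Two poles of directions $\theta$ and $-\theta$ are oblique, so by (\ref{vertex}) a wall passes through their intersection. This wall is $R$ or $R^\perp$, and hence their offsets agree up to sign. There are thus exactly four poles, with offsets $\pm\gamma$. Equation (\ref{three}) fixes the couplings of $R$ and $R^\perp$. Equation (\ref{parallel}), for the original complex offsets, gives $\gamma^4=1/4$, so that $\gamma^2=-1/2$. This is $\HI$.

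Suppose there is a perpendicular pole. If $\theta\ne\pi/6$, its intersection with $\ell$ lies on no wall. Then (\ref{vertex}) requires a pole of direction $-\theta$ through that point, and $F(2\theta)=F(\pi/2-\theta)$. This gives $\theta=\pi/6$ after all.

The poles are therefore lines $\xi_i=\gamma$, $\gamma\in\Gamma_i$, where $\xi_1+\xi_2+\xi_3=0$ and each $\Gamma_i=-\Gamma_i$ is nonempty. Let $\{i,j,l\}=\{1,2,3\}$, $\gamma\in\Gamma_i$ and $\gamma'\in\Gamma_j$. The corresponding crossing lies either on a third pole, or on a wall that exchanges the two lines. Hence $\gamma+\gamma'\in\Gamma_l$ unless $\gamma'=\pm\gamma$. Taking for $\gamma$ the largest of all the offsets, we find $\Gamma_j=\Gamma_l=\{\pm\gamma\}$, and then also $\Gamma_i=\{\pm\gamma\}$.

All the lines $\xi_i=\xi_j$ and $\xi_l=0$ must now be walls. Their couplings are $-2/9$ and $2$ by (\ref{three}), and (\ref{parallel}) gives $\gamma^2=-3/2$. This is $\HII$.
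\end{proof}

\subsection{Higher dimensions}

Split the normals of the walls and poles into mutually orthogonal classes that cannot be split further. Then $H$ splits accordingly. A class without poles gives a Calogero oscillator, and a class of rank one gives a one-dimensional operator.

In any other class, each pole normal $e$ is oblique to some other normal. By lemma~\ref{plane}, the plane they span is of type I or II. The type depends only on $e$, since it is read off from the offsets. For a class of rank two, this finishes the proof.

Assume that the rank is at least three, and let $\Pi$ be such a plane. Some normal is neither in $\Pi$ nor orthogonal to it. It is oblique to a pole normal $e\in\Pi$, and spans with $e$ a second plane of the same type as $\Pi$.

Type II is impossible. The two planes would share the wall normal $e$, so an irreducible reflection group of rank at least three would have two mirrors at an angle $\pi/6$. No such group exists.

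In type I, let $e,e'$ be the pole normals in $\Pi$, with signs chosen so that $\tau=e\cdot e'<0$. The vectors $e\pm e'$ are normal to walls. By (\ref{three}), all poles oblique to a given wall make the same angle with it. So any further pole normal $e''$ satisfies
\[
 e''\cdot(e-e')\in\{0,\pm(1-\tau)\},\qquad e''\cdot(e+e')\in\{0,\pm(1+\tau)\}.
\]
If both products were nonzero, $e''$ would be $\pm e$ or $\pm e'$. Hence, when $e''$ is not orthogonal to $\Pi$, one of the following holds:
\begin{equation}
 e''\cdot e=-e''\cdot e'=\pm\tfrac12(1-\tau),\qquad e''\cdot e=e''\cdot e'=\pm\tfrac12(1+\tau). \label{gram}
\end{equation}
The second plane supplies such an $e''$. Exchanging the roles of $e'$ and $e''$, we find that the three scalar products have the same absolute value. This leaves only the second possibility in (\ref{gram}), with $\tau=-1/3$. We choose the sign of $e''$ so that all three products equal $-1/3$.

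The reflection in the wall $e+e'$ sends $e''$ to $e+e'+e''$. We thus have four pole normals $e_1,\ldots,e_4$, with zero sum and mutual products $-1/3$. A fifth one, not orthogonal to their span, would have the same nonzero product with all four, by the argument just given. This is absurd.

Finally, any wall normal not orthogonal to their span is oblique to some $e_i$. By lemma~\ref{plane}, it is proportional to some $e_i\pm e_j$. These are the nine mirrors of $B_3$, and (\ref{three}) fixes their couplings. The class is that of $\HIII$, and theorem~\ref{class} is proved.

\section{\boldmath The $k=1$ and $k=3$ cases}

We now make the two planar systems explicit.

\subsection{\boldmath Integrals of $\HI$}

Put $c=(1+\kappa)^{-1/2}$, $s=\sqrt\kappa\,c$, $C=c^2-s^2$, $X=cx$ and $Y=sy$, so that $\xi_\pm=X\pm Y$. Write $H_1=-\Delta+r^2+G$ and define
\[
 \partial_\pm=c\partial_x\pm s\partial_y,\qquad v(\xi)=\frac{2\xi}{\xi^2+1/2},\qquad w=\xi+v,\qquad
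 \Lambda=\frac C4\left(\frac1{X^2}+\frac1{Y^2}\right).
\]
A subscript $\pm$ on $v$ or $w$ denotes evaluation at $\xi_\pm$. We claim that
\begin{equation}
 \HI S=S(H_1+4),\qquad S=\partial_+\partial_--w_+\partial_--w_-\partial_++w_+w_-+\Lambda-C. \label{S}
\end{equation}
Second-order intertwiners with this type of leading term were studied in \cite{innn}.

In $\HI S-S(H_1+4)$, the second-order terms cancel because $u-4=-2(w_+'+w_-')$. The first-order terms cancel because $w'+w^2=\xi^2+5$ and $\partial_\pm G=\frac C2(X^{-3}\mp Y^{-3})$. What remains is $-C/2$ times
\[
 4v_+'v_-'+\left(\frac1{X^2}+\frac1{Y^2}\right)(v_+'+v_-')-\frac{v_++v_-}{X^3}-\frac{v_+-v_-}{Y^3}.
\]
To see that this vanishes, write $v=(\xi-\zeta)^{-1}+(\xi+\zeta)^{-1}$. Each of the four products in $4v_+'v_-'$ is $4/(a^2b^2)$, with $a+b=2X$ or $a-b=2Y$. It equals, respectively,
\[
 \frac{a^{-2}+b^{-2}}{X^2}+\frac{a^{-1}+b^{-1}}{X^3}\qquad\mbox{or}\qquad
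 \frac{a^{-2}+b^{-2}}{Y^2}+\frac{a^{-1}-b^{-1}}{Y^3},
\]
and summing the four expressions proves the claim.

It follows from (\ref{S}) that
\begin{equation}
 I_4=SS^\dagger,\qquad I_6=S\left(-\partial_x^2+x^2+\frac{\kappa^2-1}{4x^2}\right)S^\dagger
\end{equation}
are integrals of $\HI$, of orders four and six. In the notation of section 3.2, the symbols of $\HI$, $I_4$ and $I_6$ are
\[
 z_1\bar z_1+z_2\bar z_2,\qquad |c^2z_1^2-s^2z_2^2|^2,\qquad z_1\bar z_1\,|c^2z_1^2-s^2z_2^2|^2 .
\]
They are algebraically independent.

\subsection{\boldmath Spectrum of $\HI$}

Here $\Theta=x^{(1+\kappa)/2}y^{(1+1/\kappa)/2}$. The four poles are equivalent under $W$, so $\cQ$ is defined by a single condition. On the line $X+Y=\zeta$, where $\zeta^2=-1/2$, it reads
\[
 TP:=\left[XY(c^2P_X+s^2P_Y)+(c^2X+s^2Y)P\right]_{Y=\zeta-X}=0 .
\]
Let ${\cal P}_N$ be the space of polynomials of degree at most $N$ in $X^2$ and $Y^2$. We show that $T$ has rank $2N$ on ${\cal P}_N$ for $N\ge1$.

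The polynomial $TP$ has degree at most $2N+1$ in $X$. At $X=0$, its value is $s^2\zeta P(0,\zeta)$ and its derivative is $CP(0,\zeta)$. Similar formulas hold at $Y=0$. The two values can be prescribed at will with $P\in{\cal P}_1$, and $TP$ is divisible by $X^2Y^2$ when they both vanish. So the rank is at most $2+(2N-2)$, with equality for $N=1$.

For $N\geq2$, the formula $T(\delta P)=-8\zeta X^2Y^2P$, with $P\in{\cal P}_{N-2}$, produces all multiples of $X^2Y^2$ of degree at most $2N$. The polynomial $T[(X^2-Y^2)X^{2N-2}]$ has degree exactly $2N+1$. The bound is therefore attained.

The kernel of $T$ on ${\cal P}_N$ has dimension $0$ for $N=0$, and $(N^2-N+2)/2$ for $N\geq1$. A polynomial of degree $N+1$ in $X^2,Y^2$ corresponds to $d=2N-2$. Hence the levels of $\HI$ are
\begin{equation}
 4N+\kappa+\kappa^{-1},\qquad \mbox{with multiplicity }\max(1,N),\qquad N=0,1,2,\ldots
\end{equation}
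The ground state is $\psi_0\,(X^2+Y^2+\frac12)/\delta$.

\subsection{\boldmath Spectrum of $\HII$}

Put $t=r^2$ and $Q(t)=(t+2)(t+6)$. The exponents $\mu_\nu$ are $2$ and $2/3$, so that $E_0=18$. We have
\[
 \delta=(\xi_1\xi_2\xi_3)^2+\tfrac{27}{32}(t+2)^2 .
\]
Every invariant can thus be written uniquely as $P=P_0(t)+\delta P_1(t)+\delta^2q$, with $q$ invariant. On the line $\xi_1=\zeta$, where $\zeta^2=-3/2$, the condition defining $\cQ$ becomes
\[
 P_0'-(1+Q'/Q)P_0+\tfrac9{16}QP_1=0 .
\]
Its polynomial solutions are $P_0=\frac9{16}Qp$ and $P_1=p-p'$, with $p(t)$ arbitrary. Therefore
\begin{equation}
 \cQ=\left\{\psi_0\left(p-p'+\frac{9\,Qp}{16\,\delta}+\delta q\right):\ p\in\C[t],\ q\in\C[x]^W\right\}.
\end{equation}
The leading forms of the bracket are exactly the homogeneous invariants. So $\HII$ has the same spectrum as the CMW model that it extends, namely $4N+18$ with multiplicity $\lfloor N/3\rfloor+1$. Its ground state is $\psi_0[1+9Q/(16\delta)]$.

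In both models, the eigenfunctions of each level follow from a finite Gram-Schmidt orthogonalization. Their numerators $P$ form a complete system of orthogonal polynomials in the two basic invariants, for the weight $\psi_0^2/\delta^2$. These polynomials are eigenfunctions of a second-order operator with rational coefficients, and the constant polynomial is missing. They are nonseparable two-variable analogues of the exceptional Laguerre polynomials of \cite{gkm,quesne08}.

\section{Conclusion}

We have shown that a planar quantum system can be confining, exactly solvable and superintegrable without separating in any coordinate system. We have also classified the nonsingular rational Darboux transforms of all Calogero oscillators. Beyond one-dimensional extensions, there are only $\HI$, $\HII$ and $\HIII$. In particular, among the TTW Hamiltonians with integer $k$ and $\alpha\beta\ne0$, only those with $k=1$ and $k=3$ have nonseparable extensions of this kind.

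Each of the three systems has an attractive wall, with a coupling between $-1/4$ and $0$. Step 1 of lemma~\ref{plane} shows that this cannot be avoided, so none of them can be found with repulsive couplings alone, or with couplings of the form $m(m+1)$ with integer $m$.

The three patterns of poles can be guessed from the deformed root systems $D(2,1;\lambda)$, $G(3)$ and $F(4)$ of Sergeev and Veselov \cite{sv}, by freezing one coordinate at its equilibrium position in the spirit of Polychronakos \cite{poly}. This heuristic plays no part in the proofs.

Our classification concerns Darboux transforms only. Whether there exist other nonseparable superintegrable potentials with bound states, for instance transcendental ones, remains open.

\begin{thebibliography}{99}
\bibitem{ttw} Tremblay F, Turbiner A V and Winternitz P 2009 {\em J.\ Phys.\ A: Math.\ Theor.} {\bf 42} 242001
\bibitem{quesne} Quesne C 2010 {\em J.\ Phys.\ A: Math.\ Theor.} {\bf 43} 082001
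\bibitem{kkm} Kalnins E G, Kress J M and Miller W, Jr 2011 {\em SIGMA} {\bf 7} 031
\bibitem{gkm} G\'omez-Ullate D, Kamran N and Milson R 2009 {\em J.\ Math.\ Anal.\ Appl.} {\bf 359} 352
\bibitem{quesne08} Quesne C 2008 {\em J.\ Phys.\ A: Math.\ Theor.} {\bf 41} 392001
\bibitem{ptv} Post S, Tsujimoto S and Vinet L 2012 {\em J.\ Phys.\ A: Math.\ Theor.} {\bf 45} 405202
\bibitem{mq} Marquette I and Quesne C 2013 {\em J.\ Math.\ Phys.} {\bf 54} 042102
\bibitem{gravel} Gravel S 2004 {\em J.\ Math.\ Phys.} {\bf 45} 1003
\bibitem{ewy} Escobar-Ruiz A M, Winternitz P and Yurdu\c{s}en \.I 2018 General $N$th-order superintegrable systems separating in polar coordinates, arXiv:1806.06849
\bibitem{mw} Marquette I and Winternitz P 2019 Higher order quantum superintegrability: a new ``Painlev\'e conjecture'', arXiv:1903.02421
\bibitem{mp} Marquette I and Parr A J L 2026 Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI, arXiv:2611.17117
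\bibitem{mpw} Miller W, Jr, Post S and Winternitz P 2013 {\em J.\ Phys.\ A: Math.\ Theor.} {\bf 46} 423001
\bibitem{tlw} Turbiner A V, L\'opez Vieyra J C and Winternitz P, Quantum two-dimensional superintegrable systems in flat space: exact-solvability, hidden algebra, polynomial algebra of integrals, arXiv:2512.24045
\bibitem{pw} Post S and Winternitz P 2011 {\em J.\ Phys.\ A: Math.\ Theor.} {\bf 44} 162001
\bibitem{dg} Duistermaat J J and Gr\"unbaum F A 1986 {\em Commun.\ Math.\ Phys.} {\bf 103} 177
\bibitem{cfv} Chalykh O A, Feigin M V and Veselov A P 1999 {\em Commun.\ Math.\ Phys.} {\bf 206} 533
\bibitem{berest} Berest Yu 1998 {\em Acta Appl.\ Math.} {\bf 53} 125
\bibitem{co} Chalykh O A and Oblomkov A A 2000 {\em Phys.\ Lett.} A {\bf 267} 256
\bibitem{bc} Berest Yu and Chalykh O 2020 Deformed Calogero-Moser operators and ideals of rational Cherednik algebras, arXiv:2002.08691
\bibitem{op} Olshanetsky M A and Perelomov A M 1983 {\em Phys.\ Rep.} {\bf 94} 313
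\bibitem{bv} Berest Yu and Veselov A P 2000 {\em Lett.\ Math.\ Phys.} {\bf 52} 103
\bibitem{oblomkov} Oblomkov A A 1999 {\em Theor.\ Math.\ Phys.} {\bf 121} 1574
\bibitem{innn} Ioffe M V, Negro J, Nieto L M and Nishnianidze D N 2006 {\em J.\ Phys.\ A: Math.\ Gen.} {\bf 39} 9297
\bibitem{sv} Sergeev A N and Veselov A P 2004 {\em Commun.\ Math.\ Phys.} {\bf 245} 249
\bibitem{poly} Polychronakos A P 1993 {\em Phys.\ Rev.\ Lett.} {\bf 70} 2329
\end{thebibliography}
\end{document}
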